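\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\wsto}{\stackrel{\star}{\rightharpoonup}}

\begin{document}
\title{Immediate smoothing in the chemotaxis-consumption system:\\
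Integrable and measure-valued data in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
 u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\Delta v-uv
\]
in smoothly bounded domains of any dimension $n$. Every pair of nonnegative initial data in $L^1\times L^1$ is shown to generate a global solution which is smooth for all $t>0$ and stabilizes at the optimal exponential rates, with bounds that depend on the data only through their masses. The initial signal may even be a measure which does not charge sets of dimension $n-2$. If it belongs to $L^p$ for some $p>2$, then the initial cell distribution may be any finite measure.
\end{abstract}

\section{Introduction}

Bacteria which swim toward a substance that they consume are commonly described by
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
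 u_t=\Delta u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u=\pa_\nu v=0, & x\in\pO,\ t>0,\\[1mm]
 u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,
 \end{array}\right.
\end{equation}
where $\Om\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary; see \cite{Tuval} and the survey \cite{survey}. For regular data, global classical solutions have long been known when $n=2$ (\cite{W12}, \cite{JWZ}) or when $\|v_0\|_{L^\infty(\Om)}$ is small (\cite{Tao}, \cite{BK}). Extending a three-dimensional result for convex domains (\cite{TW}), Lankeit and Winkler \cite[Theorem 1.2]{LW} proved that for every $n$ and all data with
\begin{equation}\label{LWdata}
 0\le u_0\in L\log L(\Om)\setminus\{0\},\qquad v_0>0,\qquad \sqrt{v_0}\in W^{1,2}(\Om)\cap L^\infty(\Om),
\end{equation}
there is a global weak solution which is smooth after some waiting time and converges to a constant state. Very recently, Shi, Wang and Yang \cite{SWY}, building on their work \cite{SWY0} in $\R^3$, obtained global classical solutions in every dimension for compatible data in $C^{2+\alpha}(\bom)$ of any size. The bounds stated there concern one fixed solution on finite time intervals, and data as in \eqref{LWdata} are not covered. For rough data, immediate smoothing was proved by Heihoff \cite{Hei}, who admits any finite measure $u_0$ but requires $\|v_0\|_{L^\infty(\Om)}<\frac{2}{3n}$.

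All these results assume that $v_0$ is bounded. This is the critical assumption for the scaling $(u,v)\mapsto(r^2u,v)(rx,r^2t)$ of the equations. The purpose of this paper is to show that it can be dropped, together with the entropy and gradient conditions in \eqref{LWdata} and the waiting time: finiteness of the two masses is enough.

Two things have to be proved. The first is a bound for positive times which depends on the masses only. Here we use ideas of \cite{SWY0} and \cite{SWY}, namely a local entropy estimate with normalized density and the heat kernel representation of $v$. In place of their passage to the limit at a terminal point and their $\eps$-regularity criterion, we show that local averages of $u+|\na v|^2$ can grow quickly on only a bounded number of scales. This gives the required uniformity.

The second issue is specific to unbounded signals. If $v_0\in L^1(\Om)$, then even for the heat equation the general bound for the drift $\na v$ is only of order $t^{-\frac{n+1}{2}}$. One must therefore exclude that cells are carried away from their initial positions in zero time. For measure-valued $u_0$, we replace the usual energy of \eqref{0} by
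\[
 \io u\ln u+\frac12\io(1+v)\Big|\na\ln\frac{1+v}{W}\Big|^2,
\]
where $W$ is the solution of the heat equation which agrees with $1+v$ at an earlier time. The second summand then sees only the part of the signal that has been consumed. This leads to the flux estimate
\begin{equation}\label{flux0}
 \int_{3\tau}^{4\tau}\!\io\big(|\na u|+u|\na v|\big)\le\frac{C\ln^2\tau}{\sqrt\tau}\int_\tau^{4\tau}\!\io u(1+v),\qquad 0<\tau\le\tfrac14,
\end{equation}
whose exponents do not depend on $n$ (Lemma \ref{lem:diss}). For $u_0\in L^1(\Om)$ we avoid the flux altogether: a one-sided estimate in the region where $v$ is moderate shows that no mass is lost there, and mass conservation does the rest (Lemma \ref{lem:onesided}).

\medskip
\noindent{\bf Main results.}\quad
Let $\Mp$ be the set of finite nonnegative Borel measures on $\bom$, let $(e^{t\Delta})_{t\ge0}$ be the Neumann heat semigroup, and let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Om$.

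\begin{defi}\label{def}
A \emph{classical solution on $(0,T)$} is a pair of functions $u>0$ and $v\ge0$ in $C^\infty(\bom\times(0,T))$ satisfying the first three lines of \eqref{0}. Given $u_0,v_0\in\Mp$, a pair of nonnegative functions is a \emph{global weak solution} of \eqref{0} if $u$, $v$, $\na u$, $\na v$, $uv$ and $u\na v$ are locally integrable in $\bom\times[0,\infty)$, and if for all $\vp\in C_0^\infty(\bom\times[0,\infty))$,
\begin{align*}
 \int_0^\infty\!\io u\vp_t+\int_{\bom}\vp(\cdot,0)\,du_0&=\int_0^\infty\!\io(\na u-u\na v)\cdot\na\vp,\\
 \int_0^\infty\!\io v\vp_t+\int_{\bom}\vp(\cdot,0)\,dv_0&=\int_0^\infty\!\io(\na v\cdot\na\vp+uv\vp).
\end{align*}
\end{defi}

\begin{theo}\label{theo1}
Let $n\ge1$, let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $u_0\in L^1(\Om)\setminus\{0\}$ and $v_0\in L^1(\Om)$ be nonnegative. Then \eqref{0} has a solution with
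\[
 u,v\in C^0([0,\infty);L^1(\Om))\cap C^\infty(\bom\times(0,\infty))
\]
which is classical on $(0,\infty)$. For each $\tau>0$ there is $C>0$, depending only on $\Om$, $\tau$ and the masses of $u_0$ and $v_0$, such that with $\mu:=\frac1{|\Om|}\io u_0$,
\begin{equation}\label{decay}
 \|u(\cdot,t)-\mu\|_{L^\infty(\Om)}\le Ce^{-\lambda_1t}\quad\mbox{and}\quad\|v(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-\mu t}\qquad\mbox{for all }t\ge\tau.
\end{equation}
\end{theo}

This will be obtained as a special case of a statement on measures.

\begin{theo}\label{theo2}
Let $\Om$ be as above, let $u_0\in\Mp\setminus\{0\}$ and $v_0\in\Mp$, and assume one of the following:
\begin{itemize}
\item[(a)] $u_0\in L^1(\Om)$, and $v_0$ vanishes on all Borel sets of Hausdorff dimension at most $n-2$;
\item[(b)] $v_0\in L^p(\Om)$ for some $p\in(2,\infty)$;
\item[(c)] $n=1$.
\end{itemize}
Then there is a classical solution on $(0,\infty)$ which satisfies \eqref{decay} with $\mu:=u_0(\bom)/|\Om|$, and
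\begin{equation}\label{trace}
 u(\cdot,t)\wsto u_0\ \mbox{ in }(C^0(\bom))^\star\quad\mbox{and}\quad\|v(\cdot,t)-e^{t\Delta}v_0\|_{L^1(\Om)}\to0\qquad\mbox{as }t\searrow0.
\end{equation}
In case (a) we have $u(\cdot,t)\to u_0$ in $L^1(\Om)$, and in case (b) we have $v(\cdot,t)\to v_0$ in $L^p(\Om)$. In cases (b) and (c), $(u,v)$ is also a global weak solution of \eqref{0}.
\end{theo}

Case (b) contains the theorem of \cite{Hei}, with neither smallness nor boundedness of $v_0$. It also yields \cite[Theorem 1.2]{LW} without waiting time (Remark \ref{rem}). Case (a) includes signals concentrated on hypersurfaces, for instance on $\pO$. Exponential convergence as such is known for regular solutions (\cite{ZL}, \cite{survey}); the point of \eqref{decay} is its uniformity. The rates are attained by $(\mu,e^{-\mu t})$ and by $(\mu+e^{-\lambda_1t}\phi,0)$, where $\phi$ is a small eigenfunction for $\lambda_1$.

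We make no claim of uniqueness, and we do not know whether the numbers $n-2$ in (a) and $2$ in (b) are optimal. We expect that some restriction is necessary when $n\ge2$, because for two equal Dirac masses the product $e^{t\Delta}u_0\cdot e^{t\Delta}v_0$ is not integrable near $t=0$, but we have no proof of nonexistence.

\section{Preliminaries}

We fix $m>0$ and $M\ge0$ and put $\mu:=m/|\Om|$. For $T\in(0,\infty]$, let $\cS_T$ be the set of classical solutions on $(0,T)$ with
\[
 \io u(\cdot,t)=m\quad\mbox{and}\quad\io v(\cdot,t)\le M\qquad\mbox{for all }t\in(0,T).
\]
We always write $w:=1+v$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$. Unless stated otherwise, the positive constants $C,c_1,c_2,\dots$ depend only on $\Om$, $m$ and $M$.

The Neumann heat kernel $G$ satisfies the classical estimate
\begin{equation}\label{Gup}
 G(x,y,t)+\sqrt t\,|\na_xG(x,y,t)|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}},\qquad x,y\in\bom,\ t\in(0,1],
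\end{equation}
and there is $r_\Om\in(0,1]$ such that for each $\delta\in(0,1)$ and some $c(\delta)>0$,
\begin{equation}\label{Glow}
 G(x,y,t)\ge c(\delta)r^{-n}\qquad\mbox{if }|x-y|\le r\le r_\Om\mbox{ and }\delta r^2\le t\le r^2
\end{equation}
(see \cite[Lemma 2.2]{SWY} for this formulation). By \eqref{Gup} and symmetry of $G$,
\begin{equation}\label{sg}
 \|e^{t\Delta}f\|_{p_2}+\sqrt t\,\|\na e^{t\Delta}f\|_{p_2}+\sqrt t\,\|e^{t\Delta}\na\cdot F\|_{p_2}\le Ct^{-\frac n2(\frac1{p_1}-\frac1{p_2})}\big(\|f\|_{p_1}+\|F\|_{p_1}\big)
\end{equation}
for $t\in(0,1]$, $1\le p_1\le p_2\le\infty$ and smooth fields $F$ with $F\cdot\nu=0$ on $\pO$. By \cite[Lemma 4.2]{MS}, there is $\kappa\ge0$ such that
\begin{equation}\label{bdry}
 \pa_\nu|\na\vp|^2\le\kappa|\na\vp|^2\ \mbox{ on }\pO\qquad\mbox{for all }\vp\in C^2(\bom)\mbox{ with }\pa_\nu\vp=0.
\end{equation}
We fix $\rho\in C^\infty(\bom)$ with $\rho\ge1$ which equals $e^{\kappa\,{\rm dist}(\cdot,\pO)}$ near $\pO$. Then $\pa_\nu(\rho|\na\vp|^2)\le0$ for all such $\vp$. We shall also use the Gagliardo--Nirenberg inequality
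\begin{equation}\label{GN}
 \io|\vp|^{2+\frac4n}\le C\|\vp\|_{W^{1,2}(\Om)}^2\|\vp\|_2^{\frac4n}.
\end{equation}

The second equation in \eqref{0} gives some elementary information.

\begin{lem}\label{lem:basic}
Let $(u,v)\in\cS_T$, $0<s<t<T$ and $p\in[2,\infty)$. Then
\begin{gather}
 v(\cdot,t)\le e^{(t-s)\Delta}v(\cdot,s),\qquad\|e^{(t-s)\Delta}v(\cdot,s)-v(\cdot,t)\|_1=\int_s^t\!\io uv\le M,\label{comp}\\
 \|v(\cdot,t)\|_\infty\le C(1+t^{-\frac n2}),\label{vinf}\\
 \frac1p\frac d{dt}\io v^p+(p-1)\io v^{p-2}|\na v|^2+\io uv^p=0.\label{vp}
\end{gather}
Moreover, $\int_0^{\min\{1,T\}}\io|\na v|\le C$.
\end{lem}

\begin{proof}
Duhamel's formula gives \eqref{comp}. Together with \eqref{sg} it gives \eqref{vinf} and, on letting $s\searrow0$, the last claim. Testing by $v^{p-1}$ yields \eqref{vp}.
\end{proof}

We need two facts on the heat equation. Given $x_0\in\bom$, $t_0\in\R$ and $r\in(0,1]$, let
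\[
 Q_r:=(B_r(x_0)\cap\Om)\times(t_0-r^2,t_0)\qquad\mbox{and}\qquad\av fr:=r^{-n-2}\iint_{Q_r}f.
\]

\begin{lem}\label{lem:mean}
Let $H$ be smooth in $\overline{Q_r}$, with $H_t=\Delta H$ in $Q_r$ and $\pa_\nu H=0$ on $B_r(x_0)\cap\pO$. Then
\[
 \sup_{Q_{r/2}}|H|\le C\av{|H|}r\qquad\mbox{and}\qquad\sup_{Q_{r/2}}|\na H|^2\le C\av{|\na H|^2}r.
\]
\end{lem}

\begin{proof}
If $f_t\le\Delta f$ in $Q_r$ and $\pa_\nu f\le0$ on $B_r(x_0)\cap\pO$, then $\sup_{Q_{r/2}}f\le C\av{f_+}r$. This is the standard $L^1$ form of Moser's estimate \cite{Moser}; its proof uses only cut-off functions and the Sobolev inequality in $\Om$, and the boundary terms have a favorable sign. Since
\[
 (\pa_t-\Delta)(\rho|\na H|^2)=-2\rho|D^2H|^2-4\na\rho\cdot D^2H\na H-|\na H|^2\Delta\rho\le c_1\rho|\na H|^2,
\]
we may apply it to $\pm H$ and to $e^{-c_1(t-t_0)}\rho|\na H|^2$.
\end{proof}

The second fact is a rough version, valid without convexity, of the estimates of Li--Yau \cite{LY} and Hamilton \cite{Ham}. What matters is that the size of the solution enters only logarithmically.

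\begin{lem}\label{lem:log}
Let $W\in C^\infty(\bom\times(0,1])$ solve the Neumann heat equation, with $1\le W\le K$. Then $b:=\na\ln W$ satisfies
\[
 |b|^2+|\na\cdot b|\le\frac{C(1+\ln K)^3}{t}\qquad\mbox{in }\bom\times(0,1].
\]
\end{lem}

\begin{proof}
After an arbitrarily small time shift, we may assume smoothness up to $t=0$. Let $\Lambda:=1+\ln K$, $f:=\ln W$ and $\cL:=\pa_t-\Delta-2b\cdot\na$. From $f_t=\na\cdot b+|b|^2$ we obtain $\cL f=-|b|^2$, $\cL f_t=0$ and $\cL|b|^2=-2|Db|^2$. Hence, with some $c_1\ge\max\rho$,
\[
 \cL(\rho|b|^2)=-2\rho|Db|^2-4\na\rho\cdot Db\,b-|b|^2(\Delta\rho+2b\cdot\na\rho)\le-|Db|^2+c_1(|b|^2+|b|^3).
\]
Put $A:=9c_1^2\Lambda$ and $Z:=t\rho|b|^2+Af$. Then $\pa_\nu Z\le0$, $Z(\cdot,0)\le A(\Lambda-1)$ and
\[
 \cL Z\le(2c_1+c_1t|b|-A)|b|^2.
\]
As long as $Z\le A\Lambda$, we have $t|b|\le3c_1\Lambda$ and thus $\cL Z\le0$, so that in fact $Z\le A(\Lambda-1)$ by the maximum principle. By continuity this holds for all $t$, whence $t|b|^2\le C\Lambda^2$.

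Now $Z_\pm:=t^2(\rho|b|^2\pm f_t)$ vanish initially and satisfy $\pa_\nu Z_\pm\le0$ and
\[
 \cL Z_\pm\le2t\big(\sqrt n|Db|+(c_1+1)|b|^2\big)-t^2|Db|^2+c_1t^2(|b|^2+|b|^3)\le C\Lambda^3.
\]
Therefore $Z_\pm\le C\Lambda^3t$. This bounds $t|f_t|$, and hence $t|\na\cdot b|$, by $C\Lambda^3$.
\end{proof}

\section{Energy analysis relative to the heat flow}\label{sec:energy}

In this section $(u,v)\in\cS_T$, $\lambda>0$, and $W$ is a smooth positive solution of the Neumann heat equation on a subinterval of $(0,T)$. We set
\[
 b:=\na\ln W,\qquad\sigma:=\ln\frac wW,\qquad q:=\frac12w|\na\sigma|^2,\qquad h:=u\ln\frac u\lambda-u+\lambda\ge0
\]
and
\[
 \D:=\frac{|\na u|^2}{2u}+\frac{u|\na v|^2}{2w}.
\]
Note that $\pa_\nu\sigma=b\cdot\nu=0$ on $\pO$, that $\na w=w(\na\sigma+b)$, and that
\begin{equation}\label{J}
 |\na u|+u|\na v|\le2\sqrt{uw\D}.
\end{equation}
The following computation is of Bakry--\'Emery type \cite{BE}. For $W\equiv1$ it is \cite[Lemma 2.4]{SWY}, a variant of the energy identity of \cite{W12} and \cite{LW}.

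\begin{lem}\label{lem:point}
We have
\[
 (h+q)_t+\D+w|D^2\sigma|^2\le\na\cdot\Big((\na u-u\na v)\ln\frac u\lambda\Big)+\Delta q+2w\na\sigma\cdot Db\,\na\sigma+b\cdot\na(uv).
\]
\end{lem}

\begin{proof}
Let $F:=uv$ and $a:=\na\ln w=\na\sigma+b$. Then $(\pa_t-\Delta)\sigma=|\na\sigma|^2+2b\cdot\na\sigma-\frac Fw$, so that
\[
 (\pa_t-\Delta)\tfrac12|\na\sigma|^2=-|D^2\sigma|^2+2a\cdot D^2\sigma\na\sigma+2\na\sigma\cdot Db\,\na\sigma-\na\sigma\cdot\na\tfrac Fw.
\]
In the product rule for $q$, the term $-2\na w\cdot D^2\sigma\na\sigma$ cancels the contribution of the second summand. As $(\pa_t-\Delta)w=-F$, we obtain
\begin{align*}
 (\pa_t-\Delta)q+w|D^2\sigma|^2-2w\na\sigma\cdot Db\,\na\sigma
 &=-(a-b)\cdot(\na F-Fa)-\tfrac12F|a-b|^2\\
 &=-a\cdot\na F+\tfrac12F|a|^2+b\cdot\na F-\tfrac12F|b|^2.
\end{align*}
We drop the last term and add
\[
 h_t=\na\cdot\Big((\na u-u\na v)\ln\frac u\lambda\Big)-\frac{|\na u|^2}u+\na u\cdot\na v.
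\]
The claim follows because $a=\frac{\na v}w$ and $v=w-1$ imply
\[
 -\frac{|\na u|^2}u+\na u\cdot\na v-a\cdot\na F+\frac12F|a|^2=-\D-\frac u2\Big|\frac{\na u}u-\frac{\na v}w\Big|^2.\qedhere
\]
\end{proof}

After integration, the Hessian term absorbs both the boundary integral and the term containing $Db$. The argument adapts \cite[Lemma 3.3]{W12} and \cite[Lemma 3.3]{LW}. No upper bound for $v$ enters the constants.

\begin{lem}\label{lem:energy}
At each time and for each nonnegative $\eta\in C^1(\bom)$,
\begin{align*}
 \io\eta^2(h+q)_t+\frac12\io\eta^2\big(\D+w|D^2\sigma|^2\big)
 &\le C\io\big(|\na\eta|^2+\eta^2(1+|b|^2)\big)q\\
 &\quad+8\io|\na\eta|^2uw\ln^2\frac u\lambda+\io\eta^2b\cdot\na(uv).
\end{align*}
\end{lem}

\begin{proof}
Let $A:=|\na\eta|+\eta(1+|b|)$ and
\[
 H:=\io\eta^2w|D^2\sigma|^2,\qquad I:=\io\eta^2w|\na\sigma|^4,\qquad R:=\io A^2q.
\]
Using $w\na\sigma=\na w-wb$ and integrating by parts, we find
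\[
 I=-\io w\na\cdot(\eta^2|\na\sigma|^2\na\sigma)-\io\eta^2w|\na\sigma|^2\na\sigma\cdot b\le C\sqrt I\sqrt{H+R},
\]
so that $I\le C(H+R)$. With $P:=w|\na\sigma|(\eta|D^2\sigma|+\eta|\na\sigma|^2+A|\na\sigma|)$, we have pointwise
\[
 Aq+\eta|\na q|\le CP\qquad\mbox{and}\qquad|\na(\eta^2w\,\pa_i\sigma\,\pa_j\sigma)|\le C\eta P.
\]
By \eqref{bdry}, $\pa_\nu q\le\kappa q$. The trace embedding $W^{1,1}(\Om)\hookrightarrow L^1(\pO)$ thus gives
\[
 \io\eta^2\Delta q\le\kappa\int_{\pO}\eta^2q-2\io\eta\na\eta\cdot\na q\le C\io AP.
\]
Since $\pa_\nu\sigma=0$, also
\[
 \io\eta^2w\na\sigma\cdot Db\,\na\sigma=-\sum_{i,j}\io b_j\,\pa_i(\eta^2w\,\pa_i\sigma\,\pa_j\sigma)\le C\io AP.
\]
As $\io AP\le C\sqrt R\sqrt{H+I+R}$, the second and third terms on the right of Lemma \ref{lem:point}, tested by $\eta^2$, contribute at most $\frac12H+CR$. By \eqref{J}, the first contributes at most
\[
 4\io\eta|\na\eta|\sqrt{uw\D}\,\Big|\ln\frac u\lambda\Big|\le\frac12\io\eta^2\D+8\io|\na\eta|^2uw\ln^2\frac u\lambda.\qedhere
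\]
\end{proof}

\section{Bounds for positive times in terms of the masses}

In this section we fix $\tau\in(0,1]$, and all constants may also depend on $\tau$. Let $(u,v)\in\cS_T$, $(x_0,t_0)\in\bom\times[\tau,T)$ and $r_0:=\min\{r_\Om,\sqrt{\tau/2}\}$. By \eqref{vinf}, $v\le C$ in $\bom\times[t_0-r_0^2,t_0]$. We study
\[
 E(r):=\av{u+|\na v|^2}r,\qquad r\in(0,r_0].
\]
The first step is a reverse H\"older inequality. It is a version of the normalized entropy estimate of \cite{SWY0} and \cite{SWY}.

\begin{lem}\label{lem:RH}
For all $r\in(0,r_0]$,
\[
 \av{u^{\frac{n+2}n}}{r/2}^{\frac n{n+2}}+r^2\av{u|\na v|^2}{r/2}\le CE(r).
\]
\end{lem}

\begin{proof}
Let $\eta$ be the square of a smooth cut-off function, such that $0\le\eta\le1$, $\eta=1$ in $Q_{r/2}$, $\eta=0$ if $|x-x_0|\ge r$ or $t\le t_0-r^2$, and $|\na\eta|^2+|(\eta^2)_t|\le Cr^{-2}\eta$. Take $W\equiv1$ and $\lambda:=E(r)$, and put $U:=u/\lambda$ and
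\[
 X:=r^{-n}\sup_{t_0-r^2<t<t_0}\io\eta^2U+r^{-n}\iint_{Q_r}\Big(|\na(\eta\sqrt U)|^2+\eta^2U|\na v|^2\Big)<\infty.
\]
We have $\av{U+q/\lambda}r\le1$, $U\le h/\lambda+2$ and $h/\lambda+U\ln^2U\le C(1+U^{\frac{n+3}{n+2}})$. Integrating Lemma \ref{lem:energy} in time and dividing by $\lambda r^n$, we therefore obtain
\[
 X\le C+C\av{\eta U^{\frac{n+3}{n+2}}}r.
\]
By \eqref{GN}, $Y:=\av{(\eta^2U)^{\frac{n+2}n}}r\le CX^{\frac{n+2}n}$. H\"older's inequality gives
\[
 \av{\eta U^{\frac{n+3}{n+2}}}r\le Y^{\frac n{2(n+2)}}\av Ur^{\frac{n+4}{2(n+2)}}\le C\sqrt X.
\]
Hence $X\le C$ and $Y\le C$, which implies the claim.
\end{proof}

On scales at which the signal dissipates little, both components are close to solutions of the heat equation, relative to $E(r)$. No smallness of $E(r)$ is needed.

\begin{lem}\label{lem:good}
There are $\theta,\delta\in(0,\frac18]$, depending only on $\Om$, $m$, $M$ and $\tau$, with the following property. If $r\in(0,r_0]$ and
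\begin{equation}\label{good}
 \iint_{P_r}(uv+|\na v|^2)\le\delta r^n,\qquad\mbox{where }P_r:=Q_r\cap\{t\le t_0-\delta r^2\},
\end{equation}
then $E(\theta r)\le\theta^{-\frac12}E(r)$.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\theta$ or $\delta$. Let $t_1:=t_0-\frac{r^2}4$, and choose $\chi\in C_0^\infty(B_{r/2}(x_0))$ with $0\le\chi\le1$ and $\chi=1$ in $B_{r/4}(x_0)$. For $t\in[t_1,t_0]$ define
\[
 y(\cdot,t):=\int_{t_1}^te^{(t-s)\Delta}\na\cdot(\chi u\na v)\,ds\qquad\mbox{and}\qquad z(\cdot,t):=\int_{t_1}^te^{(t-s)\Delta}(\chi uv)\,ds.
\]
Duhamel's formula for $v$ shows that $0\le z\le\|v(\cdot,t_1)\|_\infty\le C$. Using \eqref{sg} for $y$, and testing the equation for $z$ by $z$, we get
\begin{equation}\label{yz}
 \int_{t_1}^{t_0}\!\io\big(|y|+|\na z|^2\big)\le C\iint_{Q_{r/2}}u\,(r|\na v|+z).
\end{equation}
Let $S$ be the part of $Q_{r/2}$ on which $z>\delta^{\frac14}$ or $r|\na v|>\delta^{\frac14}$. By \eqref{good}, $\io z(\cdot,t)\le\delta r^n$ for $t\le t_0-\delta r^2$. Since $|Q_r\setminus P_r|\le C\delta r^{n+2}$, Chebyshev's inequality and \eqref{good} yield $|S|\le C\delta^{\frac12}r^{n+2}$. By H\"older's inequality and Lemma \ref{lem:RH}, with $\gamma:=\frac1{2n+4}<\frac14$,
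\[
 \iint_Su\le C\delta^{2\gamma}r^{n+2}E(r)\qquad\mbox{and}\qquad\iint_Sru|\na v|\le C\delta^\gamma r^{n+2}E(r).
\]
Outside $S$, the integrand on the right of \eqref{yz} is at most $2\delta^{\frac14}u$. Thus
\[
 \int_{t_1}^{t_0}\!\io\big(|y|+|\na z|^2\big)\le C\delta^\gamma r^{n+2}E(r).
\]
The functions $u+y$ and $v+z$ satisfy the hypotheses of Lemma \ref{lem:mean} in $Q_{r/4}$, so that $|u+y|+|\na(v+z)|^2\le CE(r)$ in $Q_{r/8}$. Consequently,
\[
 E(\theta r)\le c_1\big(1+\theta^{-n-2}\delta^\gamma\big)E(r)\qquad\mbox{for all }\theta\in(0,\tfrac18].
\]
We choose first $\theta$ with $2c_1\le\theta^{-\frac12}$, and then $\delta$ with $\delta^\gamma\le\theta^{n+2}$.
\end{proof}

Since $v$ is bounded, \eqref{good} can fail on only a bounded number of scales.

\begin{lem}\label{lem:gradv}
We have $|\na v|\le C$ in $\bom\times[\tau,T)$.
\end{lem}

\begin{proof}
As $(\pa_t-\Delta)\frac{w^2}2=-|\na v|^2-uvw$ and $w\ge1$, Duhamel's formula gives
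\[
 \int_{t_0-r_0^2}^{t_0}\io G(x_0,y,t_0-s)\,(uv+|\na v|^2)(y,s)\,dy\,ds\le\frac12\|w(\cdot,t_0-r_0^2)\|_\infty^2\le C.
\]
Let $r_k:=\theta^kr_0$. By \eqref{Glow}, the kernel is at least $c(\delta)r_k^{-n}$ on $P_{r_k}$. Each point lies in at most $1+\frac{\ln\delta}{2\ln\theta}$ of these sets. Therefore
\[
 \sum_{k\ge0}r_k^{-n}\iint_{P_{r_k}}(uv+|\na v|^2)\le C,
\]
and \eqref{good} fails for at most $N=N(\Om,m,M,\tau)$ of the radii $r_k$. For these we use the trivial inequality $E(r_{k+1})\le\theta^{-n-2}E(r_k)$, and for the others Lemma \ref{lem:good}. Since $E(r_0)\le C$ by \eqref{vp} with $p=2$, we obtain
\[
 E(r_k)\le\theta^{-(n+2)N}\theta^{-\frac k2}E(r_0)\le Cr_k^{-\frac12}\qquad\mbox{for all }k\ge0.
\]
By \eqref{Gup}, $|\na_xG(x_0,y,t_0-s)|\le C(|x_0-y|+\sqrt{t_0-s})^{-n-1}$. We use this in Duhamel's formula for $v$ on $(t_0-r_0^2,t_0)$, splitting the integral into the complement of $Q_{r_0}$ and the sets $Q_{r_k}\setminus Q_{r_{k+1}}$. This yields
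\[
 |\na v(x_0,t_0)|\le C+C\sum_{k\ge0}r_{k+1}^{-n-1}\iint_{Q_{r_k}}u\le C+C\sum_{k\ge0}r_k^{\frac12}\le C.\qedhere
\]
\end{proof}

Linear theory now provides all further bounds.

\begin{lem}\label{lem:Ck}
For all $\tau>0$ and $k\in\N$ there is $C(\tau,k)>0$ such that whenever $T>\tau$ and $(u,v)\in\cS_T$, all derivatives of $u$ and $v$ of order $0,\dots,k$ are bounded by $C(\tau,k)$ in $\bom\times[\tau,T)$.
\end{lem}

\begin{proof}
Let $\tau\le1$ and $\frac1{p_j}:=1-\frac j{n+1}$ for $0\le j\le n+1$. Since $\frac12+\frac n{2(n+1)}<1$, Duhamel's formula, \eqref{sg} and Lemma \ref{lem:gradv} give
\[
 \|u(\cdot,t)\|_{p_{j+1}}\le C\sup_{t-\tau\le s\le t}\|u(\cdot,s)\|_{p_j}\qquad\mbox{for }t\ge2\tau\mbox{ and }j\le n.
\]
Hence $u\le C$ for $t\ge(n+2)\tau$. As $\tau$ is arbitrary, $u$, $uv$ and $u\na v$ are uniformly bounded away from $t=0$. Parabolic H\"older estimates \cite{PV} then apply to $u$ and $v$. The claim follows by applying Schauder estimates \cite[Chapter IV]{LSU}, localized in time, alternately to $v_t=\Delta v-uv$ and to $u_t=\Delta u-\na v\cdot\na u-u\Delta v$.
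\end{proof}

\section{Estimates near the initial time}

We now choose $W$ to be the signal that would be present without consumption. Together with \eqref{J}, the following lemma gives \eqref{flux0}. Constants no longer depend on $\tau$.

\begin{lem}\label{lem:diss}
Let $(u,v)\in\cS_T$ and $\tau\in(0,\frac14]$ with $4\tau<T$, and put $\ell:=\ln\frac1\tau$. Then
\[
 \int_{3\tau}^{4\tau}\!\io\D\le\frac{C\ell^4}\tau\,\Gamma(\tau),\qquad\mbox{where}\quad\Gamma(\tau):=\int_\tau^{4\tau}\!\io uw.
\]
\end{lem}

\begin{proof}
We use the notation of Section \ref{sec:energy} with $\lambda:=\mu$ and $W(\cdot,t):=e^{(t-\tau)\Delta}w(\cdot,\tau)$. By \eqref{comp} and \eqref{vinf}, $1\le w\le W\le C\tau^{-\frac n2}$, so that $0\le-\sigma\le C\ell$. The nonnegative quantity $\io(w\sigma-w+W)$ vanishes at $t=\tau$, and
\[
 \frac d{dt}\io(w\sigma-w+W)=\io\sigma(\Delta w-uv)+\io\Big(1-\frac wW\Big)\Delta W=-2\io q-\io uv\sigma.
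\]
It follows that
\begin{equation}\label{qint}
 \int_\tau^{4\tau}\!\io q\le C\ell\,\Gamma(\tau).
\end{equation}
For $t\in(2\tau,4\tau)$, Lemma \ref{lem:log} gives $|b|^2+|\na\cdot b|\le C\ell^3/\tau$. Moreover, $\io b\cdot\na(uv)=-\io uv\,\na\cdot b$. By Lemma \ref{lem:energy} with $\eta\equiv1$, the function $Y:=\io(h+q)\ge0$ thus satisfies
\begin{equation}\label{Y}
 Y'+\frac12\io\D\le\frac{C\ell^3}\tau\io(q+uv)\qquad\mbox{in }(2\tau,4\tau).
\end{equation}
By Jensen's inequality and \eqref{GN} for $\sqrt u$, we have for every $s\in(0,1]$
\[
 \io h\le\frac{nm}2\ln\bigg(\frac1m\io u\Big(\frac u\mu\Big)^{\frac2n}\bigg)\le C+C\ln\Big(1+\io\D\Big)\le s\io\D+C\Big(1+\ln\frac1s\Big).
\]
Taking $s:=\frac{t-2\tau}4$, we infer from \eqref{Y} that
\[
 \big((t-2\tau)Y\big)'+\frac{t-2\tau}4\io\D\le C\ell^3\io(q+uv)+C\Big(1+\ln\frac4{t-2\tau}\Big).
\]
Integration over $(2\tau,4\tau)$ and \eqref{qint} give
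\[
 \frac\tau4\int_{3\tau}^{4\tau}\!\io\D\le C\ell^4\Gamma(\tau)+C\tau\ell.
\]
Since $\Gamma(\tau)\ge3m\tau$, this proves the lemma.
\end{proof}

In the situations of Theorem \ref{theo2} (b) and (c), these bounds can be summed down to $t=0$.

\begin{lem}\label{lem:flux}
Let $(u,v)\in\cS_T$. Suppose either that $\sup_{t\in(0,T)}\|v(\cdot,t)\|_p\le L$ with $p\in(2,\infty)$ and that $0<\alpha<\frac12-\frac1p$, or that $n=1$ and $0<\alpha<\frac14$. Then, with $C$ depending also on $\alpha$ and, in the first case, on $p$ and $L$,
\[
 \int_0^t\!\io\big(|\na u|+u|\na v|\big)\le Ct^\alpha\qquad\mbox{for all }0<t<\min\{1,T\}.
\]
\end{lem}

\begin{proof}
It suffices to bound the integral over $(3\tau,4\tau)$ by $C\tau^\alpha$, and then to sum over $\tau=\frac t4(\frac34)^k$, $k\ge0$. We write $\iint$ for integration over $\Om\times(3\tau,4\tau)$.

In the first case, \eqref{vp} gives $\int_\tau^{4\tau}\io uv^p\le L^p$. By H\"older's inequality,
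\[
 \Gamma(\tau)\le3m\tau+(3m\tau)^{1-\frac1p}L\le C\tau^{1-\frac1p}.
\]
Hence \eqref{J} and Lemma \ref{lem:diss} yield $\iint(|\na u|+u|\na v|)\le C\ell^2\tau^{-\frac12}\Gamma(\tau)\le C\ell^2\tau^{\frac12-\frac1p}$.

If $n=1$, then $w\le K:=C\tau^{-\frac12}$ for $t\ge\tau$, so that $\Gamma(\tau)\le C\tau^{\frac12}$ and $\iint\D\le C\ell^4\tau^{-\frac12}$. By the Cauchy--Schwarz inequality, $\iint|u_x|\le C\ell^2\tau^{\frac14}$. As $\|u\|_\infty\le\mu+\io|u_x|$, this also gives $\iint u^2\le C$. Now
\[
 \frac d{dt}\io uv=\io uv_x^2-2\io u_xv_x-\io u^2v\ge\frac12\io uv_x^2-4\io\D-K\io u^2
\]
and $0\le\io uv\le mK$. Therefore $\iint uv_x^2\le C\ell^4\tau^{-\frac12}$, and so $\iint u|v_x|\le C\ell^2\tau^{\frac14}$.
\end{proof}

For more singular signals we have no such flux bound, and we estimate $u$ from below only. The idea of combining one-sided information with mass conservation comes from the theory of generalized solutions \cite{W15}; see \cite[Section 7]{BL} for its use in identifying initial traces. We write $\xi_-:=\max\{-\xi,0\}$.

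\begin{lem}\label{lem:onesided}
Let $f\ge0$ be a smooth bounded solution of the Neumann heat equation in $\bom\times[0,\infty)$, and let $\delta>0$. Then there is $C(f,\delta)>0$ such that for all $(u,v)\in\cS_T$ and $0<s<t<T$,
\[
 \io(u-f)_-(\cdot,t)\le\io(u-f)_-(\cdot,s)+\delta+C(f,\delta)\bigg(t-s+\int_s^t\!\io\frac{|\na v|^2}{w^2}\bigg).
\]
\end{lem}

\begin{proof}
Here constants may depend on $f$ and $\delta$. Let $a:=\frac\delta{2|\Om|}$ and $\beta(\xi):=a\ln(1+e^{-\xi/a})$. Then
\[
 \xi_-\le\beta(\xi)\le\xi_-+a,\qquad|\beta'(\xi)|=a(1+e^{-\xi/a})\beta''(\xi),\qquad0<\beta''(\xi)\le\tfrac1ae^{-|\xi|/a}.
\]
Since $y:=u-f\ge-\|f\|_{L^\infty}$, there is $c_1>0$ with
\[
 \beta(y)\le c_1,\qquad|\beta'(y)|\le c_1\beta''(y),\qquad(1+u)^2\beta''(y)\le c_1.
\]
Choose $\gamma\in(0,1]$ such that $2c_1\gamma M\le\frac\delta2$, and let $g(v):=(1+\gamma v)^{-2}$. Then
\[
 g''\ge0,\qquad|g'|\le2g,\qquad v|g'|\le2,\qquad0\le1-g\le2\gamma v,\qquad g\le(\gamma w)^{-2}.
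\]
Using $y_t=\Delta y-\na\cdot(u\na v)$ and integrating by parts, we obtain
\begin{align*}
 \frac d{dt}\io\beta(y)g(v)&=-\io\beta''g|\na y|^2+\io(u\beta''g-2\beta'g')\na y\cdot\na v\\
 &\quad+\io(u\beta'g'-\beta g'')|\na v|^2-\io\beta g'uv.
\end{align*}
The second integrand is at most $C(1+u)\beta''g|\na y||\na v|\le\beta''g|\na y|^2+Cg|\na v|^2$. The third is at most $Cg|\na v|^2$, and $|\beta g'uv|\le2c_1u$. Thus
\[
 \frac d{dt}\io\beta(y)g(v)\le C\io\frac{|\na v|^2}{w^2}+C.
\]
We integrate this and use that $\io y_--\frac\delta2\le\io\beta(y)g(v)\le\io y_-+\frac\delta2$.
\end{proof}

\section{Construction of solutions. Attainment of the data}

Let $u_0\in\Mp\setminus\{0\}$ and $v_0\in\Mp$, and from now on take $m:=u_0(\bom)$ and $M:=v_0(\bom)$. We regularize only the data, not the equations.

\begin{lem}\label{lem:limit}
For each $\eps\in(0,1)$ there is $(u_\eps,v_\eps)\in\cS_\infty$, continuous in $\bom\times[0,\infty)$, with initial values $(e^{\eps\Delta}u_0,e^{\eps\Delta}v_0)$. Along some sequence $\eps_j\searrow0$, these solutions converge in $C^\infty_{loc}(\bom\times(0,\infty))$ to a limit $(u,v)\in\cS_\infty$.
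\end{lem}

\begin{proof}
By \cite[Lemma 3.1]{BBTW}, there is a nonnegative local solution, continuous up to $t=0$ with values in $C^0(\bom)\times W^{1,n+1}(\Om)$, which can be continued as long as it stays bounded in this space. For $t>0$ it is smooth by Schauder theory, and $u_\eps>0$ by the strong maximum principle. Integrating the equations shows that it belongs to $\cS_T$ on its interval of existence, so that it is global by Lemma \ref{lem:Ck}. The same lemma and the Arzel\`a--Ascoli theorem provide the limit. Its first component has mass $m$ at all times and is therefore positive.
\end{proof}

The signal keeps its initial value if no positive amount of it is consumed instantaneously. This is where the dimension $n-2$ appears.

\begin{lem}\label{lem:vtrace}
Suppose that $n=1$, or that $v_0$ vanishes on all Borel sets of Hausdorff dimension at most $n-2$. Then $\|v(\cdot,t)-e^{t\Delta}v_0\|_1\to0$ as $t\searrow0$.
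\end{lem}

\begin{proof}
Let $v_0=v_0^{(1)}+v_0^{(2)}$ with $v_0^{(i)}\in\Mp$. Accordingly $v_\eps=v^{(1)}+v^{(2)}$, where $v^{(i)}\ge0$ solves the linear Neumann problem for $v^{(i)}_t=\Delta v^{(i)}-u_\eps v^{(i)}$ with initial value $e^{\eps\Delta}v_0^{(i)}$. Then $\|v^{(1)}(\cdot,s)\|_\infty\le\|e^{s\Delta}v_0^{(1)}\|_\infty$ and $\int_0^t\io u_\eps v^{(2)}\le v_0^{(2)}(\bom)$. Applying \eqref{comp} to $v_\eps$ and letting $\eps=\eps_j\searrow0$, we obtain
\[
 \|v(\cdot,t)-e^{t\Delta}v_0\|_1\le m\int_0^t\|e^{s\Delta}v_0^{(1)}\|_\infty\,ds+v_0^{(2)}(\bom).
\]
It thus suffices to find splittings for which the integral converges and $v_0^{(2)}(\bom)$ is arbitrarily small. If $n=1$, we take $v_0^{(2)}=0$.

If $n\ge2$, let $d_k:=n-2+\frac1k$ and consider the increasing sequence of closed sets
\[
 A_k:=\big\{x\in\bom\ :\ v_0(B_r(x))\le kr^{d_k}\mbox{ for all }r\in(0,1]\big\},\qquad k\in\N.
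\]
For $x\in N:=\bom\setminus\bigcup_kA_k$ and every $k$, we have $\limsup_{r\searrow0}r^{-d_k}v_0(B_r(x))=\infty$. A set on which a finite measure has infinite upper $d$-density is $\mathcal H^d$-null (\cite[Theorem 6.9]{Mat}). Hence $N$ has dimension at most $n-2$, and $v_0(\bom\setminus A_k)\to v_0(N)=0$.

Let $v_0^{(1)}$ be the restriction of $v_0$ to $A_k$. For $s\in(0,1]$, it gives mass at most $ks^{d_k/2}$ to each cube of diameter $\frac12\sqrt s$. Summing \eqref{Gup} over a lattice of such cubes yields $\|e^{s\Delta}v_0^{(1)}\|_\infty\le Cks^{-1+\frac1{2k}}$, which is integrable.
\end{proof}

Integrable cell densities are attained whatever the measure $v_0$ is.

\begin{lem}\label{lem:utrace}
If $u_0\in L^1(\Om)$, then $u(\cdot,t)\to u_0$ in $L^1(\Om)$ as $t\searrow0$.
\end{lem}

\begin{proof}
The function $\Phi(s):=\io\ln(1+e^{s\Delta}v_0)$, $s>0$, is nonnegative, continuous and nondecreasing, so that it has a finite limit $\Phi(0+)$. Testing the equation for $v_\eps$ by $\frac1{1+v_\eps}$ and using \eqref{comp}, we see that
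\[
 \int_0^t\!\io\frac{|\na v_\eps|^2}{(1+v_\eps)^2}\le\Phi(t+\eps)-\Phi(\eps)+mt.
\]
Given $\delta>0$, choose $s_0>0$ with $\|e^{s_0\Delta}u_0-u_0\|_1\le\delta$, and let $f(\cdot,t):=e^{(t+s_0)\Delta}u_0$. We apply Lemma \ref{lem:onesided} to $(u_\eps,v_\eps)$, and let first $s\searrow0$ and then $\eps=\eps_j\searrow0$. Since $e^{\eps\Delta}u_0\to u_0$ in $L^1(\Om)$, this gives
\[
 \io(u-f)_-(\cdot,t)\le2\delta+C(f,\delta)\big((1+m)t+\Phi(t)-\Phi(0+)\big).
\]
As $u$ and $f$ have the same mass, $\|u-f\|_1=2\io(u-f)_-$. Therefore $\limsup_{t\searrow0}\|u(\cdot,t)-u_0\|_1\le5\delta$.
\end{proof}

For general $u_0$ we use the flux estimate instead.

\begin{lem}\label{lem:weak}
In cases (b) and (c) of Theorem \ref{theo2}, \eqref{trace} holds and $(u,v)$ is a global weak solution.
\end{lem}

\begin{proof}
Lemma \ref{lem:vtrace} applies in both cases. In case (b), $\|v_\eps(\cdot,t)\|_p\le\|v_0\|_p$. So in both cases Lemma \ref{lem:flux} provides $\alpha>0$ and $C>0$, independent of $\eps$, such that
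\[
 \bigg|\io u_\eps(\cdot,t)\vp-\io(e^{\eps\Delta}u_0)\vp\bigg|\le Ct^\alpha\|\na\vp\|_\infty\qquad\mbox{for all }\vp\in C^1(\bom)\mbox{ and }t\in(0,1).
\]
We let $\eps=\eps_j\searrow0$ and then $t\searrow0$. As the mass is bounded and $C^1(\bom)$ is dense in $C^0(\bom)$, we obtain $u(\cdot,t)\wsto u_0$.

Lemmas \ref{lem:basic} and \ref{lem:flux}, applied to $(u,v)$ itself, give the integrability required in Definition \ref{def}. The two identities follow by testing the equations on $\Om\times(s,\infty)$ and letting $s\searrow0$.
\end{proof}

\section{Large time behavior}

With Lemma \ref{lem:Ck} available, quadratic functionals suffice to determine the rates of decay.

\begin{lem}\label{lem:decay}
For each $\tau>0$ there is $C(\tau)>0$ such that every $(u,v)\in\cS_\infty$ satisfies \eqref{decay} with $C=C(\tau)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Ck} we need only consider $t\ge n+1$, and $u$, $v$, $|\na u|$ and $|\na v|$ are bounded by some $K=K(\Om,m,M)$ for $t\ge1$. Let $y:=\io(u-\mu)^2$ and $z:=\io|\na v|^2$, and write the second equation as $v_t=\Delta v-\mu v-(u-\mu)v$. We test the equations by $u-\mu$ and $-\Delta v$, and use Young's inequality, $\io|\na u|^2\ge\lambda_1y$ and $\io|\Delta v|^2\ge\lambda_1z$. For $t\ge1$ and any $a\in(0,1]$ this gives
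\begin{equation}\label{ode}
 y'\le-(2-a)\lambda_1y+\frac{K^2}az,\qquad z'\le-(2-a)\lambda_1z-2\mu z+\frac{\|v\|_\infty^2}ay.
\end{equation}

The spatial mean $\bar v$ of $v$ satisfies $m\bar v^2\le2\io uv^2+2K\io(v-\bar v)^2$. By Poincar\'e's inequality, $\io v^2\le C(z+\io uv^2)$. From \eqref{ode} with $a=1$ and \eqref{vp} we thus obtain
\[
 \Big(y+K^2\io v^2\Big)'\le-\lambda_1y-K^2\Big(z+\io uv^2\Big)\le-c_1\Big(y+K^2\io v^2\Big).
\]
Hence $y$ decays exponentially, and by interpolation with $|\na u|\le K$ so does $\|u-\mu\|_\infty$. The comparison principle now yields
\[
 \|v(\cdot,t)\|_\infty\le K\exp\bigg(-\int_1^t\big(\mu-\|u(\cdot,s)-\mu\|_\infty\big)ds\bigg)\le Ce^{-\mu t}.
\]

Next we take $a:=e^{-\mu t/2}$ in \eqref{ode}, which gives
\[
 (y+e^{\mu t}z)'\le\big(-2\lambda_1+Ce^{-\frac{\mu t}2}\big)(y+e^{\mu t}z).
\]
So $N_p(t):=\|u(\cdot,t)-\mu\|_p+\|\na v(\cdot,t)\|_p$ satisfies $N_2(t)\le Ce^{-\lambda_1t}$. Finally, Duhamel's formula for both equations, \eqref{sg} and Poincar\'e's inequality show that
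\[
 N_{p_2}(t)\le C\sup_{t-1\le s\le t}N_{p_1}(s)\qquad\mbox{if }t\ge2\mbox{ and }\tfrac1{p_1}-\tfrac1{p_2}=\tfrac1{2n}.
\]
After $n$ steps we arrive at $N_\infty(t)\le Ce^{-\lambda_1t}$ for $t\ge n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
The solution from Lemma \ref{lem:limit} satisfies \eqref{decay} by Lemma \ref{lem:decay}. Case (a) follows from Lemmas \ref{lem:vtrace} and \ref{lem:utrace}, and cases (b) and (c) from Lemma \ref{lem:weak}. In case (b), we have $v(\cdot,t)\to v_0$ in $L^1(\Om)$ and $0\le v(\cdot,t)\le e^{t\Delta}v_0\to v_0$ in $L^p(\Om)$. Vitali's theorem then gives convergence in $L^p(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Sets of dimension at most $n-2$ are Lebesgue null, so that Theorem \ref{theo2} (a) applies. Since $e^{t\Delta}v_0\to v_0$ in $L^1(\Om)$, \eqref{trace} shows that also $v(\cdot,t)\to v_0$ in $L^1(\Om)$.
\end{proof}

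\begin{rem}\label{rem}
(i) Under \eqref{LWdata}, our solution also has the regularity up to $t=0$ asserted in \cite[Theorem 1.2]{LW}. Indeed, for $W\equiv1$ and $\lambda=\mu$, the initial values of $\io(h+q)$ for $(u_\eps,v_\eps)$ are bounded, by Jensen's inequality and because $\|\na e^{\eps\Delta}v_0\|_2\le\|\na v_0\|_2$. Lemma \ref{lem:energy} with $\eta\equiv1$ and the lemmas of Gronwall and Fatou show that $\D+w|D^2\ln w|^2$ is locally integrable in $\bom\times[0,\infty)$. By \eqref{GN}, H\"older's inequality and \cite[Lemma 3.2]{LW}, so are $u^{\frac{n+2}n}$, $|\na u|^{\frac{n+2}{n+1}}$ and $|D^2v|^2$.

(ii) Theorem \ref{theo2} (b) has a converse. Let $(u,v)$ be any classical solution on $(0,T)$ for which $v$ is bounded in $L^p(\Om)$ with some $p\in(2,\infty)$. By Lemmas \ref{lem:basic} and \ref{lem:flux}, the time derivatives of $\io u\vp$ and $\io v\vp$ are integrable near $t=0$ for each $\vp\in C^1(\bom)$. Hence $(u,v)$ has a weak initial trace. The traces of such solutions are therefore exactly the pairs with $u_0\in\Mp\setminus\{0\}$ and $0\le v_0\in L^p(\Om)$.
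\end{rem}

\end{document}
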